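\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{times}

\title{A $\frac{29}{39}$-Approximation Algorithm for Maximum Asymmetric Traveling Salesman via Local Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newenvironment{proof}{\noindent{\bf Proof.~}}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\nx}{\mathit{next}}
\newcommand{\opt}{\mathit{opt}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
The maximum asymmetric traveling salesman problem (Max ATSP) asks for a heaviest Hamiltonian cycle in a complete directed graph with nonnegative edge weights. We give a deterministic polynomial-time algorithm with ratio $\frac{29}{39}\approx 0.7436$. The algorithm uses no cycle covers. It runs a local search on many collections of paths at once, so that together they contain each edge with a prescribed frequency. The analysis rests on a new exchange inequality for directed paths, in which every edge with an unoccupied end is counted twice.

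The best ratio with a complete proof has so far been $\frac{7}{10}$, due to Paluch. Our result also gives a $\frac{29}{39}$-approximation for the maximal compression problem.
\end{abstract}

\section{Introduction}

An instance of the maximum asymmetric traveling salesman problem (Max ATSP) is a complete directed graph $G=(V,E)$ without loops, with weights $w(e)\ge 0$. The task is to find a tour, that is, a Hamiltonian cycle, of maximum weight. The triangle inequality is not assumed, and the problem is APX-hard (see \cite{KS}). Kaplan, Lewenstein, Shafrir and Sviridenko \cite{KLSS} achieved the ratio $\frac23$, and Paluch, Elbassioni and van Zuylen \cite{PEZ} later matched it combinatorially. Paluch \cite{P20} raised it to $\frac{7}{10}$. Her earlier preprint \cite{P14} announces $\frac34$, but according to \cite{P20} the full details of that bound would need a much longer paper. We are not aware that they have appeared.

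Much of the interest in Max ATSP comes from strings. In the maximal compression problem \cite{TU} one orders a set of strings so as to maximize the total overlap of consecutive strings, and this is a special case of Max ATSP. For a long time Max ATSP was also the main subroutine for the shortest superstring problem \cite{Mucha}. A $2$-approximation for that problem has recently been announced \cite{OAI}, and our result does not improve on it.

We prove the following.

\begin{theorem}\label{main}
Max ATSP has a deterministic polynomial-time $\frac{29}{39}$-approximation algorithm.
\end{theorem}

\begin{corollary}
The maximal compression problem has a deterministic polynomial-time $\frac{29}{39}$-approximation algorithm.
\end{corollary}

We fall short of $\frac34$, by $\frac1{156}$. The whole loss comes from one configuration, described below. The exponent of the running time is a very large constant.

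Throughout, a {\bf\em forest} is a set of edges that form vertex-disjoint directed paths. Every forest extends to a tour of at least the same weight, so it suffices to find a heavy forest.

\vspace{0.4cm}
{\bf Path-coloring by local search\ }
The algorithms of \cite{KLSS,PEZ,P20} build a multigraph from a few cycle covers and then partition it into forests. We keep this viewpoint but let a local search do the partitioning. Given a fractional solution $x$ and a ratio $\alpha$, we look for $N$ forests that together use each edge $e$ about $\alpha Nx(e)$ times. The search minimizes the sum of the squared shortages. When it stops, all forests are locally optimal for the {\em same} weight function $g$, the shortage. Moreover, each vertex has no outgoing edge in at least a $1-\alpha$ fraction of the forests, and the same holds for incoming edges. If the shortage is small, one of the forests is heavy. Otherwise we obtain a valid inequality that $x$ violates, and the ellipsoid method proposes another $x$.

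\vspace{0.4cm}
{\bf Exchanges with riders\ }
Let $Z$ be a forest that is locally optimal for $g$, and let $H$ be any forest. Exchanges along alternating paths give roughly $g(H)\le 2g(Z)$. Call an end of an edge {\em free} if no edge of $Z$ competes for it. We show that the inequality remains true when every edge of $H$ with a free end is counted twice. Such an edge competes with at most one edge of $Z$, and we let it {\em ride} along whenever that edge is removed. The difficulty is to break the cycles created by the riders at no extra cost.

Each of the two ends of an edge is free in a $1-\alpha$ fraction of the forests. If each free end earned one extra copy, the average multiplicity on the left would be $1+2(1-\alpha)$. On the right it is $2\alpha$, and the two agree at $\alpha=\frac34$.

\vspace{0.4cm}
{\bf Closers\ }
This calculation needs three copies of an edge with two free ends. That is too much to ask of a {\em closer}, an edge from the last vertex of a path of $Z$ to its first vertex. We pay for closers in two ways. A closer with large $x(e)$ often belongs to the forests, which gives slack. For the others we prove a second exchange inequality. It gives up one kind of rider and in return gains the weight of the closer of almost every path. Mixing the two inequalities yields $\frac{29}{39}$.

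\vspace{0.4cm}
{\bf Previous and related results\ }
Before \cite{KLSS}, the ratio for Max ATSP rose from $\frac12$ \cite{FNW} through $\frac{38}{63}$ \cite{KPS} and $\frac{8}{13}$ \cite{B1} to $\frac58$ \cite{LS}. For weights zero and one, Bl\"aser \cite{B2} achieved $\frac34$.

Several of our ingredients have precedents. Exchanges along long alternating paths are used by Arkin and Hassin \cite{AH} and by Lee, Sviridenko and Vondr\'ak \cite{LSV}. Riders resemble the treatment of sets with a single conflict by Hurkens and Schrijver \cite{HS}. Building a convex combination by repeated calls to an approximation routine goes back to Carr and Vempala \cite{CV}. Rounding inside the ellipsoid method goes back to Carr, Fleischer, Leung and Phillips \cite{CFLP}. The related problem of weighted set packing has seen recent progress \cite{TZ,WYY}, which we do not use.

\section{Outline of algorithm}\label{outline}

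Let $n=|V|$. We scale the weights to integers and denote by $\opt$ and $W^*$ the maximum weights of a tour and of a forest. Then $W^*\ge(1-\frac1n)\opt$ and $W^*\ge \max_e w(e)$. We identify a set of edges with its incidence vector and write $g\cdot x=\sum_e g(e)x(e)$. Let $Q$ be the set of $x\in\mathbb R^E_{\ge0}$ whose total is at most $1$ on the edges leaving each vertex and at most $1$ on the edges entering each vertex.

\begin{definition}
A forest $Z$ is {\bf\em $L$-optimal} for $g:E\to\mathbb R_{\ge0}$ if $g(Z')\le g(Z)$ for every forest $Z'$ with $|Z\oplus Z'|\le L$.
\end{definition}

Fix a forest $Z$ and weights $g\ge 0$. An edge $(u,v)$ is {\bf\em tail-free} if no edge of $Z$ leaves $u$, and {\bf\em head-free} if no edge of $Z$ enters $v$. Let $a(e)$, $b(e)$ and $z(e)$ be the indicators that $e$ is tail-free, that $e$ is head-free and that $e\in Z$.

By a {\bf\em path of $Z$} we mean a maximal path $R=(v_0,\dots,v_k)$ with $k\ge1$. We associate with it:
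\begin{enumerate}
\item its first edge $f_R=(v_0,v_1)$ and its last edge $f'_R=(v_{k-1},v_k)$;
\item its {\bf\em closer} $e_R=(v_k,v_0)$, of weight $\gamma_R=g(e_R)$;
\item if $k\ge2$, its two {\bf\em chords} $c_R=(v_k,v_1)$ and $c'_R=(v_{k-1},v_0)$.
\end{enumerate}
For $k=1$, all terms involving chords are omitted. Define the following affine functions of $x\in\mathbb R^E$, where $R$ ranges over the paths of $Z$:
\begin{align*}
A(x)&=\sum_{e} g(e)x(e)\bigl(1+a(e)+b(e)+z(e)\bigr)-\sum_R\gamma_R\,x(e_R),\\
B(x)&=\sum_{e} g(e)x(e)\bigl(1+a(e)+z(e)\bigr)+\sum_R s_R(x),\\
s_R(x)&=\gamma_R\bigl(1-x(e_R)\bigr)-g(f_R)x(f_R)-\min\{\gamma_R,g(c_R)\}\,x(c_R).
\end{align*}
The function $B'$ is defined like $B$, with $b,f'_R,c'_R$ in place of $a,f_R,c_R$. The next lemma is the core of the paper. It is proved in Section~\ref{exchanges}.

\begin{lemma}\label{exchange}
For every $\eps>0$ there is a constant $L$ with the following property. If $Z$ is $L$-optimal for $g\ge0$, then for every forest $H$ each of $A(H)$, $B(H)$ and $B'(H)$ is at most $2g(Z)+\eps g(H)$.
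\end{lemma}

The closer term in $A$ cannot be dropped. To see this, take $Z=\{(u,v)\}$ and $H=\{(v,u)\}$, with weight $1$ on these two edges and $0$ elsewhere.

We fix
\[
\alpha=0.7436,\qquad t=0.098,\qquad \eps=0.0004,\qquad N=10^{12}n^5,
\]
take $L$ from Lemma~\ref{exchange}, and put
\[
\Lambda_{Z,g}=(1-t)A+\tfrac t2(B+B').
\]

\begin{algorithm}[H]
\begin{algorithmic}[1]
\State If $n\le 10^6$, return an optimal tour found by enumeration.
\For{each integer $W$ tried by a binary search}
\State Run the ellipsoid method. At each query $x\in Q$ with $w\cdot x\ge W$:
\State \quad compute forests $Z_1,\dots,Z_N$ and the shortage $g$ as in Section~\ref{forests};
\State \quad if $g\cdot g\le 3n/N$, record the heaviest $Z_i$ and end this run;
\State \quad otherwise answer with inequality (\ref{cut}).
\EndFor
\State Extend the heaviest recorded forest to a tour and return it.
\end{algorithmic}
\caption{A $\frac{29}{39}$-approximation algorithm for Max ATSP.}
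\label{alg}
\end{algorithm}

\section{Computation of the forests}\label{forests}

\subsection{Local search}

Let $x\in Q$. We maintain forests $Z_1,\dots,Z_N$, which are initially empty. Let $y=\frac1N\sum_i Z_i$, and define the {\bf\em shortage} of an edge by
\[
g(e)=\frac{\lfloor \alpha Nx(e)\rfloor}{N}-y(e).
\]
A step replaces some $Z_i$ with a forest $Z'$ such that $|Z_i\oplus Z'|\le L$, provided that $g$ stays nonnegative and $g\cdot g$ decreases. We perform steps as long as possible.

The quantity $g\cdot g$ is a multiple of $1/N^2$ and is initially at most $n$. Hence there are at most $nN^2$ steps, and each is found by enumeration in polynomial time. From now on $Z_i$, $y$ and $g$ denote the final values.

\begin{lemma}\label{valid}
Every forest $H$ satisfies the following inequality in the variable $\xi\in\mathbb R^E$:
\begin{equation}\label{cut}
\frac1N\sum_{i=1}^N\Lambda_{Z_i,g}(\xi)-\eps\, g\cdot\xi\ \le\ 2\,g\cdot y+\frac{3n}{N}.
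\end{equation}
\end{lemma}
\begin{proof}
Fix $i$. Let $\tilde g=g+\frac1{2N}$ on $Z_i$, and let $\tilde g=\max\{0,g-\frac1{2N}\}$ on the other edges. We claim that $Z_i$ is $L$-optimal for $\tilde g$.

Suppose that a forest $Z'$ with $|Z_i\oplus Z'|\le L$ is heavier. We may delete from $Z'\setminus Z_i$ all edges with $g=0$. The remaining edges of $Z'\setminus Z_i$ have $g\ge\frac1N$, so replacing $Z_i$ with $Z'$ keeps $g$ nonnegative. Adding an edge $e$ changes $g\cdot g$ by $-\frac2N\tilde g(e)$, and removing an edge $e$ changes it by $\frac2N\tilde g(e)$. So the replacement decreases $g\cdot g$, a contradiction.

By Lemma~\ref{exchange},
\[
\Lambda_{Z_i,\tilde g}(H)-\eps\tilde g(H)-2\tilde g(Z_i)\le0 .
\]
A forest has fewer than $n$ edges and at most $n/2$ paths. Therefore, if every weight changes by at most $\eta$, each of $A(H)$, $B(H)$ and $B'(H)$ changes by at most $3.5n\eta$, and the left side above changes by at most $6n\eta$. We pass from $\tilde g$ to $g$ with $\eta=\frac1{2N}$ and average over $i$.
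\end{proof}

\subsection{Paying for closers}

\begin{lemma}\label{violated}
We have
\[
\frac1N\sum_{i=1}^N\Lambda_{Z_i,g}(x)-\eps\, g\cdot x-2\,g\cdot y\ \ge\ g\cdot g .
\]
In particular, if $g\cdot g>3n/N$, then $x$ violates (\ref{cut}).
\end{lemma}
\begin{proof}
Consider first a single forest $Z$. Expanding the definition gives
\[
\Lambda_{Z,g}(x)=\sum_e g(e)x(e)\Bigl(1+(1-\tfrac t2)\bigl(a(e)+b(e)\bigr)+z(e)\Bigr)-\sum_R D_R,
\]
where
\[
D_R=\gamma_R\bigl(x(e_R)-t\bigr)+\frac t2\sum_{c\in\{c_R,c'_R\}}\min\{\gamma_R,g(c)\}\,x(c)+\frac t2\bigl(g(f_R)x(f_R)+g(f'_R)x(f'_R)\bigr).
\]
The last terms of all the $D_R$ add up to at most $t\sum_{e\in Z}g(e)x(e)$.

For the other terms, write $t=t_1+2t_2$ with $t_1=0.097$ and $t_2=0.0005$, and let
\[
\mu(e)=\max\{0,\ x(e)-t_1,\ t\,x(e)-2t_2\}.
\]
Then $\gamma_R(x(e_R)-t_1)\le g(e_R)\mu(e_R)$, and each chord $c$ of $R$ satisfies
\[
\tfrac t2\min\{\gamma_R,g(c)\}\,x(c)-t_2\gamma_R\ \le\ \tfrac12\, g(c)\mu(c).
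\]
A closer has $a+b=2$, a chord has $a+b=1$, and no edge plays more than one of these roles. Hence
\[
\Lambda_{Z,g}(x)\ge\sum_e g(e)\Bigl[x(e)+\Bigl((1-\tfrac t2)x(e)-\tfrac12\mu(e)\Bigr)\bigl(a(e)+b(e)\bigr)+(1-t)x(e)z(e)\Bigr].
\]

We now average over $Z=Z_1,\dots,Z_N$. The average of $z(e)$ is $y(e)$. Since $y\le\alpha x$ and $x\in Q$, the averages of $a(e)$ and $b(e)$ are at least $1-\alpha$. Their coefficient is nonnegative because $\mu(e)\le x(e)$. So the average of the bracket is at least
\[
\bigl(1+(2-t)(1-\alpha)\bigr)x(e)-(1-\alpha)\mu(e)+(1-t)x(e)y(e).
\]
We use two numerical facts. First,
\[
1+(2-t)(1-\alpha)=1.4876728>2\alpha+\eps.
\]
Second, the inequality $p-q\le p^2/(4q)$ for $q>0$ gives
\[
\mu(e)\le\max\Bigl\{\frac1{4t_1},\frac{t^2}{8t_2}\Bigr\}x(e)^2\le 2.58\,x(e)^2,
\]
and $2.58(1-\alpha)<0.662<0.670<(1-t)\alpha$.

Thus the average of the bracket is at least $(2\alpha+\eps)x(e)-(1-t)x(e)\bigl(\alpha x(e)-y(e)\bigr)$. After subtracting $\eps x(e)+2y(e)$ we are left with
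\[
\bigl(2-(1-t)x(e)\bigr)\bigl(\alpha x(e)-y(e)\bigr)\ \ge\ \alpha x(e)-y(e)\ \ge\ g(e).
\]
Multiplying by $g(e)$ and summing over $e$ proves the lemma.
\end{proof}

\section{Exchanges}\label{exchanges}

\subsection{Main ideas}

We prove Lemma~\ref{exchange} by constructing a random family of small modifications of $Z$. Each of them yields a forest, so none increases the weight, and we add up the resulting inequalities.

Each edge of $Z$ is removed twice. The first removal happens when we exchange the edges of an alternating path. The second is kept in reserve for breaking a cycle, and it brings the riders of the edge with it. The riders may close a new cycle, which needs another reserve. We must therefore ensure that no reserve is requested twice, although a rider occurs in two modifications. For this we always break a cycle after the edge that comes last in $H$, and we merge some modifications in advance.

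In Sections~\ref{moves}--\ref{counting}, $Z$ and $H$ are {\em edge-disjoint} forests. We remove this assumption in Section~\ref{deduce}.

\subsection{Technical description of moves}\label{moves}

Order the edges of $H$ linearly so that the order increases along every path of $H$. For $e\in H$, let $\nx(e)$ be the edge of $Z$ that leaves the head of $e$, if there is one.

An edge of $H$ and an edge of $Z$ {\bf\em conflict} if they have the same tail or the same head. An edge of $H$ is {\bf\em pendant} if it conflicts with exactly one edge of $Z$, and {\bf\em loose} if it conflicts with none. The connected components of the conflict relation on $Z\cup H$ are called {\bf\em blocks}. They are the usual alternating paths and cycles.

We carry out the construction under one of two rules. A rule specifies the {\bf\em riders} of each $f\in Z$, the {\bf\em key edges} of $H$, and a set $F\subseteq Z$.
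\begin{description}
\item[Rule A.] The riders of $f$ are all pendant edges that conflict with $f$. The key edges are the loose edges and, for each $f$ with two riders, the later of these riders. The set $F$ is empty.
\item[Rule B.] The riders of $f$ are the tail-free pendant edges that conflict with $f$, so there is at most one. The key edges are the head-free edges of $H$. The set $F$ is any set of edges of $Z$ whose tails are entered neither by an edge of $Z$ nor by a loose edge.
\end{description}
Let $r(f)$ be the set of riders of $f$, and let $S$ consist of all riders and all loose edges. Our aim is the following lemma.

\begin{lemma}\label{core}
For every $\eps>0$ there is $L\ge3$ such that, under either rule, if $g(Z')\le g(Z)$ for all forests $Z'\subseteq Z\cup H$ with $|Z\oplus Z'|\le L$, then
\[
g(H)+g(S)+\sum_{f\in F}\bigl(g(f)-g(r(f))\bigr)\ \le\ 2g(Z)+\eps g(H).
\]
\end{lemma}

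Under either rule, a block contains at most one key edge. If $e$ is a key edge and $\nx(e)$ exists, we {\bf\em link} the block of $e$ to the block of $\nx(e)$. A {\bf\em group} is the union of the blocks in a connected component of the link relation.

We may assume $\eps<1$. Put $\delta=\eps/6$ and fix an integer $K\ge1/\delta$ with $(1-\delta/2)^K\le\delta/2$.

\begin{lemma}\label{thin}
There is a random subset $H'\subseteq H$ that misses each edge of $H$ with probability at most $2\delta$, and for which every group of the pair $(Z,H')$ has at most $K_1=(2K+1)(K+2)^{K+1}$ edges.
\end{lemma}
The proof is in Section~\ref{deferred}.

Passing from $H$ to $H'$ keeps $F$ admissible and can only shrink the sets $r(f)$. In expectation it decreases $g(H)+g(S)$ by at most $4\delta g(H)$. It therefore suffices to prove Lemma~\ref{core} with $2\delta$ in place of $\eps$ when all groups have at most $K_1$ edges. We assume this from now on.

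A {\bf\em move} is a pair $(D,M)$ with $D\subseteq Z$ and $M\subseteq H$, such that $D$ contains every edge of $Z$ that conflicts with an edge of $M$. Its {\bf\em graph} $(Z\setminus D)\cup M$ consists of vertex-disjoint paths and cycles. Every group defines a move. So does the {\bf\em unit} $(\{f\},r(f))$ of an edge $f\in Z$. To {\bf\em merge} two moves means to take the union of their first sets and the union of their second sets.

Let $q\in[0,1]^Z$ vanish on $F$. We form the following random family of moves.
\begin{enumerate}
\item For each group, take its move.
\item For each loose edge $e$, take an additional move $(\emptyset,\{e\})$.
\item Independently for each $f\in Z$, with probability $q_f$, {\bf\em place} the unit of $f$ as follows. Suppose that $f$ has a rider, that $e$ is its earliest rider, and that $\nx(e)$ exists and lies in a group other than that of $f$. Then merge the unit into the move of that group. In all other cases the unit becomes a separate move.
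\end{enumerate}
The map $\nx$ is injective, so at most $K_1$ units are merged into one group. Hence every move of the family has at most $4K_1$ edges.

\subsection{Breaking cycles}

We {\bf\em repair} each move of the family separately. While its graph contains a cycle, we choose a cycle $C$, breaking all ties in a fixed way. Since $Z$ is a forest, $C$ contains an edge of $H$.
\begin{enumerate}
\item If $C$ has more than $K$ edges of $H$, we {\bf\em discard} a lightest one from $M$.
\item Otherwise, let $e$ be the latest edge of $H$ on $C$. The edge following $e$ on $C$ is not in $H$, because it would be later. So it is $\nx(e)$. We merge the unit of $\nx(e)$ into the move. We say that $e$ {\bf\em calls} this unit and that the move {\bf\em absorbs} it.
\end{enumerate}

\begin{lemma}\label{repair}
The repair of a move has the following properties.
\begin{enumerate}
\item[(i)] It ends with a forest that differs from $Z$ in at most $L=4K_1(1+3K)$ edges.
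\item[(ii)] The discarded edges weigh at most $1/K$ times the total weight of the edges that ever belong to $M$.
\item[(iii)] If the move absorbs the unit of $f$, and $e$ is the only rider of $f$ or the earlier of its two riders, then $e$ makes no call in this move.
\end{enumerate}
\end{lemma}
\begin{proof}
Each step deletes one edge of a cycle and possibly adds edges. Hence connected components of the graph can merge but never split. Call a component {\em dead} if one of its vertices lacks an outgoing edge and will never receive one, or lacks an incoming edge and will never receive one. A dead component is never again contained in a cycle.

Edges of $Z$ are never put back. An edge of $H$ is added during the repair only as a rider, at the moment when the edge it conflicts with is removed. Consequently, a discard makes the component of $C$ dead. So does the absorption of a unit with fewer than two riders, because the tail or the head of the removed edge is not refilled.

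After the absorption of a unit with two riders, both riders lie in the component that contains the rest of $C$. Any later cycle through one of them is this whole component, and so it contains the other as well. Thus the earlier rider is never the latest edge on a cycle. This proves (iii).

The cycles at which we discard become dead, so they are pairwise edge-disjoint. Each of them has more than $K$ edges of $H$, which gives (ii).

Finally, a step destroys one cycle and creates at most one, and the new cycle has more edges of $H$ than the destroyed one. So each of the at most $4K_1$ initial cycles leads to at most $K$ absorptions. A unit has at most three edges, which gives (i).
\end{proof}

\subsection{Counting the calls}\label{counting}

Let $d_f(q)$ be the expected number of moves that absorb the unit of $f$.

\begin{lemma}\label{fixed}
There is a vector $q$ such that $q_f+d_f(q)=1$ for all $f\in Z\setminus F$, and $q_f=d_f(q)=0$ for all $f\in F$.
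\end{lemma}
\begin{proof}
Each $d_f$ is a polynomial in $q$. By Brouwer's fixed point theorem there is a vector $q$, vanishing on $F$, such that $q_f=\max\{0,1-d_f(q)\}$ for all $f\notin F$. Write $d_f=d_f(q)$. It remains to show that $d_f\le1$ for all $f$, and that $d_f=0$ on $F$.

The unit of $f$ can be called only by the edge $e\in H$ with $\nx(e)=f$. If there is no such edge, then $d_f=0$. Otherwise, $e$ calls at most once in each move. Say that $e$ is {\em sealed} in a move if $f$ is removed in that move before the repair starts. A sealed edge makes no call. By the definition of links, a key edge is sealed in the move of its group. We proceed by induction on the position of $e$ in the order.

\emph{Case 1: $e\notin S$.} Then $e$ occurs only in the move of its group, so $d_f\le1$. This case covers every $f\in F$. Indeed, there Rule B applies and $e$ is head-free but not loose, so it is a key edge and not a rider. It is sealed in its only move, and $d_f=0$.

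\emph{Case 2: $e$ is loose.} Then $e$ is a key edge, so it can call only in its additional move. Hence $d_f\le1$.

\emph{Case 3: $e$ is the only rider, or the earlier rider, of an edge $h$.} By Lemma~\ref{repair}(iii), $e$ makes no call in a move that absorbs the unit of $h$. There remain the move of the group of $h$ and at most one move in which the unit of $h$ was placed. If $f$ lies in the group of $h$, then $e$ is sealed in the first of these. Otherwise the unit was merged into the group of $f$, and $e$ is sealed in the second. Hence $d_f\le1$.

\emph{Case 4: $e$ is the later of the two riders of an edge $h$.} Then Rule A applies and $e$ is a key edge. It can call only in moves where the unit of $h$ was placed or absorbed, so
\[
d_f\le q_h+d_h=\max\{1,d_h\}.
\]
The only edge that can call the unit of $h$ enters the tail of $h$. On a path of $H$ it directly precedes the rider that leaves this tail, so it is earlier than $e$. By induction $d_h\le1$, and hence $d_f\le1$.
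\end{proof}

\noindent{\bf Proof of Lemma~\ref{core}.~}
Take $q$ from Lemma~\ref{fixed} and $L$ from Lemma~\ref{repair}. Every edge of $Z\cup H$ occurs in exactly one group, and every loose edge occurs in one additional move. In expectation, the unit of each $f\notin F$ is placed or absorbed exactly once. The units of $F$ are not used.

Summed over all moves, the expected weight removed is therefore $2g(Z)-g(F)$. The expected weight added, before discards, is
\[
g(H)+g(S)-\sum_{f\in F}g(r(f))\ \le\ 2g(H).
\]
By Lemma~\ref{repair}(ii), the expected discarded weight is at most $\frac2K g(H)\le2\delta g(H)$. By Lemma~\ref{repair}(i) and the optimality of $Z$, no repaired move adds more weight than it removes. This gives the required inequality with $2\delta$ in place of $\eps$. \hfill$\Box$

\subsection{Proof of Lemma~\ref{exchange}}\label{deduce}

Take $L$ from Lemma~\ref{core}. Suppose that an edge is both tail-free and head-free but is not a closer. It can be added to $Z$, so it has weight $0$. We delete all such edges from $H$, which changes none of the quantities in the lemma.

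Next we contract the edges of $Z\cap H$. Every other edge of $Z\cup H$ enters a contracted path at its first vertex and leaves one at its last vertex. Hence we obtain two edge-disjoint forests, and conflicts and free ends are preserved. A forest contained in their union becomes a forest of $G$ when $Z\cap H$ is put back. So Lemma~\ref{core} applies. Each edge $e\in Z\cap H$ contributes $2g(e)$ to $2g(Z)$, to $A(H)$ and to the first sum in $B(H)$.

Under Rule A, the set $S$ consists of the pendant edges of $H$ and the closers in $H$. Therefore
\[
A(H)=2g(Z\cap H)+g(H\setminus Z)+g(S),
\]
and the bound on $A(H)$ follows.

Under Rule B, the set $S$ consists of the tail-free edges of $H$. We choose
\[
F=\{f_R: s_R(H)>0\}.
\]
For every path $R$, the set $Z-f_R+e_R$ is a forest, so $g(f_R)\ge\gamma_R$. Thus $s_R(H)>0$ implies $f_R\notin H$ and $e_R\notin H$. In particular, no loose edge enters the first vertex of $R$, and $F$ is admissible. It remains to check that
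\[
s_R(H)\le g(f_R)-g(r(f_R))\qquad\text{whenever } f_R\in F.
\]
There are three possibilities.
\begin{enumerate}
\item The edge $f_R$ has no rider. Then $s_R(H)=\gamma_R\le g(f_R)$.
\item Its rider is $c_R$. As $s_R(H)$ is positive, it equals $\gamma_R-g(c_R)$, which is at most $g(f_R)-g(c_R)$.
\item Its rider $e$ is not $c_R$. Then the tail of $e$ lies outside $R$, and $Z-f_R+e_R+e$ is a forest. Hence $s_R(H)=\gamma_R\le g(f_R)-g(e)$.
\end{enumerate}
This proves the bound on $B(H)$. The bound on $B'(H)$ follows by reversing all edges. \hfill$\Box$

\section{Completing the algorithm}

We use the ellipsoid method in the following form \cite[Theorem 6.4.1]{GLS}. Suppose that a polyhedron in $\mathbb R^m$ is described by inequalities of encoding length at most $\varphi$ and is given by a separation oracle. Then one can find a point in it, or assert that it is empty, in oracle time polynomial in $m$ and $\varphi$.

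\medskip
\noindent{\bf Proof of Theorem~\ref{main}.~}
Assume $n>10^6$. For an integer $W\ge0$, let $P_W$ be the set of $\xi\in Q$ that satisfy $w\cdot\xi\ge W$ and all inequalities (\ref{cut}) that the local search can produce. The entries of $g$ and $y$ are multiples of $1/N$ in $[0,1]$, so these inequalities have polynomial encoding length. By Lemma~\ref{valid}, $P_W$ contains a heaviest forest whenever $W\le W^*$.

We run the ellipsoid method on $P_W$. If a query $x$ violates $x\in Q$ or $w\cdot x\ge W$, we answer with the violated constraint. Otherwise we run the local search. If $g\cdot g>3n/N$, then $x$ violates (\ref{cut}) by Lemma~\ref{violated}, and we answer with that inequality.

If $g\cdot g\le3n/N$, we end the run and call it {\em successful}. In this case every edge satisfies
\[
y(e)\ \ge\ \alpha x(e)-\frac1N-\sqrt{\frac{3n}N}\ \ge\ \alpha x(e)-\frac{3\cdot10^{-6}}{n^2}.
\]
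So the heaviest $Z_i$ has weight at least $w\cdot y\ge\alpha W-3\cdot10^{-6}\,W^*$.

In a run that is not successful, every query is correctly separated from $P_W$, and the method concludes that $P_W$ is empty. This is possible only if $W>W^*$. The run for $W=0$ is successful, and the run for $W=n\max_e w(e)+1$ is not. Binary search therefore finds an integer $W$ such that the run for $W$ is successful and the run for $W+1$ is not. Then $W\ge W^*$, and the recorded forest has weight at least
\[
(\alpha-3\cdot10^{-6})\,W^*\ \ge\ 0.743597\,(1-10^{-6})\,\opt\ \ge\ \tfrac{29}{39}\,\opt .
\]
We extend this forest to a tour. All steps are deterministic and take polynomial time. \hfill$\Box$

\section{Deferred proofs}\label{deferred}

\begin{fact}\label{orbit}
Let $\phi$ be a partial map from a finite set $X$ to itself. There is a random subset $X'\subseteq X$ that misses each element with probability at most $\delta$ and contains no sequence $u,\phi(u),\dots,\phi^K(u)$ of $K+1$ distinct elements.
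\end{fact}
\begin{proof}
Delete each element independently with probability $\delta/2$. Then delete every element that starts such a sequence of survivors. A given element is deleted in the second step with probability at most $(1-\delta/2)^{K+1}\le\delta/2$.
\end{proof}

\noindent{\bf Proof of Lemma~\ref{thin}.~}
We apply Fact~\ref{orbit} twice.

First let $X=H$. If $f\in Z$ enters the head of $e$, let $\phi(e)$ be the edge of $H$ that leaves the tail of $f$, if there is one. This map is injective, and the edges of $H$ in a block form a path or a cycle of $\phi$. After the deletions, every block has at most $K$ edges of $H$ and at most $K+1$ edges of $Z$.

Now let $X$ be the set of key edges of the remaining forest, and let $\phi(e)$ be the key edge of the block containing $\nx(e)$, if both exist. A key edge is pendant or loose, so its deletion does not split its block. Nor does it create a new key edge.

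After these deletions, following links from any block visits at most $K+1$ distinct blocks. Every block has at most one outgoing link. Hence every group contains a block that each of its blocks reaches by at most $K$ links. Every block has at most $K+1$ incoming links, because $\nx$ is injective. So a group has at most $(K+2)^{K+1}$ blocks, each with at most $2K+1$ edges. \hfill$\Box$

\end{document}
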